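\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\U}{\mathcal U}
\newcommand{\CB}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simple quasi vertex Lie algebras]{Growth and classification of simple quasi vertex Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
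\subjclass[2020]{17B65, 17B69, 16P90}
\keywords{Quasi vertex Lie algebra, conformal algebra, growth, trigonometric Lie algebra}

\begin{document}

\begin{abstract}
Quasi vertex Lie algebras were introduced by Chen, Liao, Tan and Wang as a common framework for the Lie algebras that give rise to vertex algebras. The generating functions of such an algebra form a Lie conformal algebra $R$ on which a group $\Gamma\subset\C^\times$ acts. Suppose that $\Gamma$ is infinite and that $R$ is simple and generated by finitely many $\Gamma$-orbits. We prove that $R$ has exponential growth or is the derived algebra of the skew elements of an associative conformal algebra with involution. We then classify the algebras of linear growth. Up to centers, they are the trigonometric Lie algebras attached to a matrix of Laurent polynomials and their finite orbifolds, and their vertex algebras are affine of type $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$. No grading, Cartan subalgebra, invariant form or representation is assumed.
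\end{abstract}
\maketitle

\section{Introduction}

The affine Kac-Moody algebras and the Virasoro algebra lead to vertex algebras because their generating functions are mutually local. For twisted affine, quantum torus and $q$-Virasoro algebras, the commutator of two generating functions is instead supported on several lines $z=\alpha w$. Lie algebras of this kind were studied by Golenishcheva-Kutuzova and Kac \cite{GK} in the case of simple poles, and were linked to vertex algebras by Li \cite{Li}. Chen, Liao, Tan and Wang \cite{CLTW} brought them under one definition, that of a quasi vertex Lie algebra, and attached a vertex algebra to each of them.

This raises the question of which Lie algebras satisfy the definition. In the standard simple examples where some $\alpha$ is not a root of unity, the Lie algebra comes from an associative algebra and the vertex algebra is affine of infinite rank (see \cite{Li,GLTW1,LTW,GLTW2}). We show in this paper that both features are forced by simplicity and growth.

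We first recall the setting of \cite{CLTW}. Let $(\g,\mathcal A,\epsilon)$ be a quasi vertex Lie algebra with associated group $\Gamma\subset\C^\times$. Here $\epsilon\in\Z$, and $\g$ is spanned by the coefficients of the series in $\mathcal A\subset\g[[z,z^{-1}]]$. Put
\[\p=z^\epsilon\frac{d}{dz},\qquad \chi(\alpha)=\alpha^{1-\epsilon},\qquad (T_\alpha a)(z)=\chi(\alpha)a(\alpha z),\]
and let $R$ be the span of the series $\p^nT_\alpha a$ with $n\ge0$, $\alpha\in\Gamma$, $a\in\mathcal A$. The main axiom says that for $a,b\in R$ there is a finite expansion
\begin{equation}\label{ope}
[a(z),b(w)]=\sum_{\alpha\in\Gamma}\sum_{i\ge0}\big((T_\alpha a)_{(i)}b\big)(w)\,\frac1{i!}\Big(w^\epsilon\frac{\p}{\p w}\Big)^iz^{\epsilon-1}\delta\Big(\frac{\alpha w}{z}\Big)
\end{equation}
with coefficients in $R$. By \cite[Section 3.1]{CLTW}, where $R$ is called $U$, the products $a_{(i)}b$ make $R$ a Lie conformal algebra. Its enveloping vertex algebra is the vertex algebra $V_{\g^0}$ attached to $\g$, and
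\begin{equation}\label{local}
\begin{gathered}
T_\alpha\p=\chi(\alpha)^{-1}\p T_\alpha,\qquad T_\alpha(a_{(i)}b)=\chi(\alpha)^i(T_\alpha a)_{(i)}T_\alpha b,\\
(T_\alpha a)_{(i)}b=0\quad\text{for all but finitely many }(\alpha,i).
\end{gathered}
\end{equation}
We call a linear action of $\Gamma$ on a Lie or associative conformal algebra \emph{local} if it satisfies \eqref{local}.

Conversely, given a local action on $R$, put $\sigma_\alpha(a\ot t^m)=\alpha^mT_\alpha a\ot t^m$. Let $\g(R,\Gamma)$ be the quotient of $R\ot\C[t^{\pm1}]$ by the images of $\p\ot1+1\ot t^\epsilon\frac d{dt}$ and of all $\sigma_\alpha-1$, with the multiplication
\begin{equation}\label{modes}
[a\ot t^m,b\ot t^n]=\sum_{\alpha,i}\frac{\alpha^m}{i!}(T_\alpha a)_{(i)}b\ot t^n\Big(t^\epsilon\frac d{dt}\Big)^it^m .
\end{equation}
By \cite[Theorem 1.2]{CLTW}, $\g$ is a quotient of $\g(R,\Gamma)$, and the two coincide exactly when $\g$ is maximal. So the problem is to determine $R$ together with its $\Gamma$-action. The same recipe turns an associative conformal algebra $A$ with a local action into an associative algebra $\g(A,\Gamma)$.

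\begin{dfn}
Let $R$ be a Lie conformal algebra with a local $\Gamma$-action.

(1) $R$ is \emph{$\Gamma$-simple} if $[R,R]\ne0$ and its only $\Gamma$-stable ideals are $0$ and $R$. It is \emph{strongly $\Gamma$-simple} if, in addition, some finite subset lies in no proper ideal. In particular, a simple $R$ is strongly $\Gamma$-simple.

(2) $R$ is \emph{finitely generated} if it is generated by the $\Gamma$-translates of a finite-dimensional subspace $X^\circ$. In this case $R^{(n)}$ denotes the $\C[\p]$-span of the products of at most $n$ elements of these translates.

(3) Suppose also that $\Gamma$ is the product of $\Gamma_0\cong\Z^d$ and a finite group. Let $H=\C[\p]\rtimes\Gamma_0$ be the Noetherian domain defined by the first relation in \eqref{local}. The \emph{growth function} of $R$ is $\gamma(n)=\rk_HR^{(n)}$. The growth is \emph{linear} if $\gamma(n)=O(n)$, and \emph{exponential} if $\gamma(n)\ge b^n$ for some $b>1$ and all large $n$.
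\end{dfn}

For trivial $\Gamma$ this is the usual growth of a conformal algebra \cite{Re}. A change of $X^\circ$ changes lengths by a bounded factor, so it affects none of the conditions used below. If $R$ is finitely generated and strongly $\Gamma$-simple, then $\Gamma$ automatically has the form required in (3); see Lemma \ref{lem:X}. Our first main result, proved in Section 2, produces an associative algebra from the growth condition.

\begin{thm}\label{main1}
Let $\Gamma$ be infinite, and let $R$ be finitely generated and strongly $\Gamma$-simple. Suppose that $R$ does not have exponential growth.
\begin{enumerate}
\item[(I)] There is an associative conformal algebra $A$, with a local $\Gamma$-action and an involution $*$ commuting with $\Gamma$, such that
\[R=[K,K],\qquad\text{where }K=\{a\in A\mid a^*=-a\}.\]
The algebra $A$ is generated by $R$ and has no nontrivial ideals stable under $*$ and $\Gamma$. If $R$ is simple, then either $A$ is simple, or $A=I\oplus I^*$ with $I$ simple and $R\cong[I,I]$.
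\item[(II)] The Lie algebra $\g(R,\Gamma)$ is a central extension of $[\fk,\fk]$, where $\fk$ is the Lie algebra of skew elements of the associative algebra $\g(A,\Gamma)$.
\end{enumerate}
\end{thm}

Every finitely generated simple unital associative algebra of subexponential growth gives an example (Section 4.3), so an explicit list requires a stronger growth condition. The list involves the following data. Let $P$ be an $\ell\times\ell$ matrix over $\C[S^{\pm1}]$ with $\det P\neq0$. Let $V$ and $W$ be free $\C[T^{\pm1}]$-modules with bases $v_1,\dots,v_\ell$ and $w_1,\dots,w_\ell$. The formula
\begin{equation}\label{pairing}
P_{ab}(S)=\sum_{n\in\Z}\langle w_a,T^nv_b\rangle S^{-n}
\end{equation}
defines a nondegenerate $T$-invariant $\C$-bilinear pairing $W\times V\to\C$. Thus $V\ot W$ is an algebra of finite rank operators on $V$, and we write $\mathfrak{sl}(V,W)$ for its traceless part. Put $P^\dagger(S)=P(S^{-1})^{\mathrm t}$. If $P^\dagger=P$ or $P^\dagger=-P$, the identification $w_a=v_a$ gives a symmetric or skew form on $V$, and the skew operators of finite rank form $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. Each of these three Lie algebras $\fs$, together with the automorphism induced by $T$, will be called a \emph{standard pair}. Our second main result is proved in Section 3.

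\begin{thm}\label{main2}
Let $\Gamma$ be infinite of rank $d$, and let $R$ be finitely generated and strongly $\Gamma$-simple.
\begin{enumerate}
\item[(I)] One has $\liminf\gamma(n)/n^d>0$.
\item[(II)] If $\liminf\gamma(n)/n^d<\infty$, then $R$ is a finite direct sum of copies of the current algebra $\Cur\fs$, permuted transitively by $\Gamma$, where $\fs$ is $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$.
\item[(III)] If $R$ has linear growth, then $d=1$, and there is $q\in\Gamma$ of infinite order such that $T_q$ preserves $\fs$ and $(\fs,T_q)$ is a standard pair. Conversely, let $(\fs,T)$ be a standard pair and let $q\in\C^\times$ have infinite order. Then $\Cur\fs$, with $\Gamma=\langle q\rangle$ and $T_q|_{\fs}=T$, is simple, finitely generated and of linear growth.
\end{enumerate}
\end{thm}

To return to Lie algebras, let $\C_q$ be the quantum torus generated by $t^{\pm1},S^{\pm1}$ with $tS=qSt$. Extend $\dagger$ to an anti-automorphism of $M_\ell(\C_q)$ by $t^\dagger=t$. By a \emph{trigonometric Lie algebra} we mean one of
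\[
M_\ell(\C_q)P,\qquad \{aP\mid a^\dagger=-a\}\ \ (P^\dagger=P),\qquad \{aP\mid a^\dagger=a\}\ \ (P^\dagger=-P).
\]

\begin{cor}\label{main3}
Let $\g$ be a quasi vertex Lie algebra with $\Gamma$ infinite and with $R$ simple, finitely generated and of linear growth. Then $V_{\g^0}$ is the universal affine vertex algebra of $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$ at level zero. Moreover, there are a trigonometric Lie algebra $\ft$, a central extension $\hat\ft$ of $[\ft,\ft]$ and a finite abelian group $G$ acting on $\hat\ft$ such that $\g$ is a quotient of $\hat\ft^{\,G}$ by a central ideal.
\end{cor}

For trivial $\Gamma$, the finite simple Lie conformal algebras were classified by D'Andrea and Kac \cite{DK}; see \cite{BDK} for the extension to pseudoalgebras. The finitely generated case is a problem posed in \cite[Section 4]{K}. As far as we know it is open even for linear growth, where the available results assume a grading or similar structure (for example \cite{XYL}). Simple \emph{associative} conformal algebras of linear growth were determined by Retakh, Zelmanov and Kolesnikov \cite{Re,Z,Ko1}. Our matrices $P$ are multiplicative analogs of those in \cite{BKL,Ko1}. Theorems \ref{main1} and \ref{main2} show that an infinite group makes the Lie problem tractable. The conclusion of Theorem \ref{main1} resembles the description of diagonal locally finite Lie algebras in \cite{BBZ}, and a dichotomy between polynomial and exponential growth appears in the list of $2$-local spin chains in \cite{WKKB}.

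The idea of the proof is as follows. If three distant translates of the generators have a nonzero product in the adjoint representation, then simplicity lets us manufacture $k$ such translates at a cost linear in $k$, and the growth is exponential. Otherwise one can declare products of two distant translates to be zero in the enveloping algebra without collapsing it, and this gives $A$. Our dimension estimates adapt Joseph's proof of Bernstein's inequality (see \cite[Chapter 9]{Co}). Section 4 contains the proof of Corollary \ref{main3}, the case of finite algebras, and an application to $\Gamma$-conformal algebras.

All algebras are over $\C$, and we follow \cite{K} for conformal algebras. We write $a_\lambda b=\sum_i\lambda^ia_{(i)}b/i!$. An involution is a $\C[\p]$-linear map with $a^{**}=a$ and $(a_\lambda b)^*=b^*{}_{-\lambda-\p}\,a^*$. A \emph{submodule} is a $\C[\p]$-submodule, it is \emph{finite} if it is finitely generated, and $\rk$ is its rank over $\C[\p]$. For submodules $Y,Z$, the span of all $y_{(i)}z$ is a submodule, written $YZ$ or $[Y,Z]$. Multilinear identities give the usual inclusions between such products. For example, in an associative conformal algebra $(YY')Z=Y(Y'Z)$ and $Y[Y',Z]\subset[Y',YZ]+[Y',Y]Z$.

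\section{Proof of Theorem \ref{main1}}

In this section and the next, $\Gamma$ is infinite and $R$ is finitely generated and strongly $\Gamma$-simple. In particular $R=[R,R]$ and $R$ has zero center. Put $X=\C[\p]X^\circ$.

\subsection{Some lemmas}

\begin{lem}\label{lem:X}
If $X^\circ$ is large enough, then $[X,X]$ generates $R$ as an ideal, and
\begin{equation}\label{NN}
R=N+[N,N],\qquad\text{where }N=[X,R].
\end{equation}
Moreover, the group $\Gamma$ is finitely generated.
\end{lem}
\begin{proof}
Since $R=[R,R]$, there is a finite submodule $Y$ such that $[Y,Y]$ generates $R$ as an ideal. For a finite submodule $Z\supset Y$, let $\langle Z\rangle$ be the subalgebra it generates, and let $Q$ be the ideal of $\langle Z\rangle$ generated by $[Y,Y]$. Choose $Z$ so large that $Y\subset Q$. Then $Q=[Q,Q]$. For $N_0=[Q,R]$ this gives $N_0=[Q,N_0]$, and hence
\[[R,N_0]\subset[[R,Q],N_0]+[Q,[R,N_0]]\subset[N_0,N_0]+N_0 .\]
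So the subalgebra generated by $N_0$ is an ideal and equals $N_0+[N_0,N_0]$. It contains $Q$, so it is $R$. As $N_0\subset[\langle Z\rangle,R]=[Z,R]$, any $X\supset Z$ has the two required properties.

Let $\Gamma'$ be generated by the finitely many $\alpha$ with $[T_\alpha X,X]\ne0$. The $\Gamma'$-translates of $X$ commute with all other translates. So the subalgebra they generate is an ideal, and therefore is $R$. If $\alpha\notin\Gamma'$, then $T_\alpha X$ would be central. Hence $\Gamma=\Gamma'$.
\end{proof}

Fix such an $X^\circ$, stable under the torsion subgroup of $\Gamma$. Identify $\Gamma_0$ with $\Z^d$, $d\ge1$, written additively and equipped with the maximum norm. For $p\in\Z^d$ put $X_p=T_pX$, and let $D_p\subset\End R$ be the span of the operators $x_{(i)}$ with $x\in X_p$, $i\geq0$. Let $U_p^m$ be the span of the products of at most $m$ operators taken from the spaces $D_r$ with $|r-p|\le m$; it contains the identity.

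By locality, Lemma \ref{lem:X} and translation invariance, there is an integer $c\geq1$ such that
\begin{align}
[X_p,X_r]&=0&&\text{if }|p-r|>c,\label{comm}\\
X_p&\subset U_p^c[X_r,X_r]&&\text{if }|p-r|\le1.\label{move}
\end{align}
The operators of $[Y,Z]$ are spanned by the commutators of those of $Y$ and $Z$. So \eqref{move} gives
\begin{equation}\label{moveD}
D_p\subset U_p^c\,[D_r,D_r]\,U_p^c\qquad\text{if }|p-r|\le1 .
\end{equation}
Put $F_1=X^\circ$ and $F_{n+1}=F_n+\sum_pD_pF_n$. By induction, $D_pF_n=0$ for $|p|>cn$, the space $F_n$ is finite-dimensional, and $R^{(n)}=HF_n$.

\begin{lem}\label{lem:dim}
The $H$-module $R^{(n)}$ embeds in $H^{\gamma(n)}$, and $\dim F_n=O(n^{d+2}\gamma(n))$.
\end{lem}
\begin{proof}
We first recall the quadratic bound on locality (cf. \cite{Ro}). Choose $\kappa$ such that $a_{(i)}b=0$ whenever $i\ge\kappa$ and $a,b$ lie in translates of $X^\circ$. For such elements $a^1,\dots,a^k$, consider $Y(a^1,z_1)\cdots Y(a^k,z_k)\mathbf 1$ in the enveloping vertex algebra of $R$. After multiplication by $\prod_{i<j}(z_i-z_j)^\kappa$ it does not depend on the order of the vertex operators, so it becomes a power series. Dividing again by this homogeneous polynomial, in $\C((z_1))\cdots((z_k))$, we see that all its monomials have total degree at least $-\kappa\binom k2$. Hence $x_{(j)}F_n=0$ for $x\in T_pX^\circ$ and $j\ge\kappa\binom{n+1}2$. By skew-symmetry, $a_{(j)}x=0$ for the same $x,j$ and all $a\in F_n$.

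Define $\iota:R\to H\ot\Hom(X^\circ,R)$ by
\[\iota(a)=\sum_{p,j}\frac{(-1)^j}{j!}\,T_p\p^j\ot(T_{-p}a)_{(j)}\big|_{X^\circ}.\]
It is $H$-linear by \eqref{local}, and injective because the center is zero. Its target is a free $H$-module. Linear algebra over the skew field of fractions of $H$ shows that the projection to some $\gamma(n)$ coordinates is injective on $\iota(R^{(n)})$. On $\iota(F_n)$, each coordinate lies in the span of the $T_p\p^j$ with $|p|\le cn$ and $j<\kappa\binom{n+1}2$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:joseph}
Let $p_1,\dots,p_k$ have mutual distances greater than $c$, and let $a_j,b_j\in D_{p_j}$. If $[a_1,b_1]\cdots[a_k,b_k]v\ne0$ for some $v\in F_n$, then $(\dim F_{n+2k})^2\ge2^k$.
\end{lem}
\begin{proof}
Operators with different indices $j$ commute. For $J\subset\{1,\dots,k\}$ put $a_J=\prod_{j\in J}a_j$. It suffices to show that the maps $a_J:F_{n+k}\to F_{n+2k}$ are linearly independent. Suppose that $\pi=\sum\mu_Ja_J$ vanishes on $F_{n+k}$, and take $J$ maximal with $\mu_J\ne0$. Commuting $\pi$ successively with the $b_j$, $j\in J$, gives $\mu_J\prod_{j\in J}[a_j,b_j]$. When this iterated commutator is expanded and applied to $v$, the operator $\pi$ meets only vectors of $F_{n+k}$. So $\prod_{j\in J}[a_j,b_j]v=0$, a contradiction.
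\end{proof}

\subsection{Growth and triple products}

\begin{prp}\label{prp:triple}
If $R$ does not have exponential growth, then $D_{r_1}D_{r_2}D_{r_3}=0$ whenever $r_1,r_2,r_3$ have mutual distances greater than $2c$.
\end{prp}
\begin{proof}
Suppose that $Y=[X_{r_1},[X_{r_2},[X_{r_3},R]]]\neq0$ for such a triple. By $\Gamma$-simplicity, $X$ lies in the ideal generated by finitely many elements of the translates $T_pY$. For $y\in Y$ there is $m'$ such that all $y_{(i)}$ lie in $[D_{r_1},[D_{r_2},[D_{r_3},U_0^{m'}]]]$. In each term of the expanded commutator, two of the three spaces $D_{r_i}$ are adjacent. Hence there is $m$ such that, for all $p$,
\begin{equation}\label{split}
D_p\subset\sum U_p^m\,D_rD_{r'}\,U_p^m,
\end{equation}
where the sum is over $r,r'$ with $|r-p|\le m$, $|r'-p|\le m$ and $|r-r'|>2c$.

Let $h(p)$ be the first coordinate of $p$, and put $\mathbf e=(1,0,\dots,0)$, $M=m+2c+1$ and $C=m+c+Mc$. We claim that for each $k\ge0$ there are points $p_1,\dots,p_k$ with mutual distances greater than $c$, operators $a_j,b_j\in D_{p_j}$, a point $p$ and a vector $v\in F_{Ck+1}$ such that
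\[h(p)\ge h(p_j)+M\ \text{ for all }j,\qquad D_p\Theta v\ne0,\quad\text{where }\Theta=[a_1,b_1]\cdots[a_k,b_k].\]
For $k=0$ this holds because $[X,X]\ne0$. Assume it for $k$. The operator $\Theta$ commutes with every $D_\tau$ for which $h(\tau)\ge h(p)-m-c$, and only such $D_\tau$ occur in the next three steps.

First, \eqref{split} gives $r,r'$ as above and $v_1\in U_p^mv$ with $D_rD_{r'}\Theta v_1\ne0$. Since $D_r$ and $D_{r'}$ commute, we may assume $h(r')\ge h(r)$.

Second, we use $D_r\subset U_r^c[D_r,D_r]U_r^c$. The space $U_r^c$ commutes with $D_{r'}$. So there are $a_{k+1},b_{k+1}\in D_r$ and $v_2\in U_r^cv_1$ with $D_{r'}\Theta'v_2\ne0$, where $\Theta'=\Theta[a_{k+1},b_{k+1}]$.

Third, we move $r'$ in the direction $\mathbf e$. For $j\ge0$ we have $|r'+j\mathbf e-r|\ge|r'-r|>2c$, so $U^c_{r'+j\mathbf e}$ commutes with $\Theta'$. By \eqref{moveD}, if $D_{r'+j\mathbf e}\Theta'u\ne0$, then $D_{r'+(j+1)\mathbf e}\Theta'u'\ne0$ for some $u'\in U^c_{r'+j\mathbf e}u$. After $M$ such moves we have a vector $v_3\in F_{C(k+1)+1}$ with $D_{r'+M\mathbf e}\Theta'v_3\neq0$.

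As $h(r)>h(p_j)+c$ for $j\le k$, the claim for $k+1$ holds with $p_{k+1}=r$ and with $r'+M\mathbf e$ in place of $p$. Lemma \ref{lem:joseph} now gives $\dim F_{(C+2)k+1}\ge2^{k/2}$ for all $k$. By Lemma \ref{lem:dim}, the growth is exponential.
\end{proof}

\subsection{Proof of Theorem \ref{main1} (I)}
Assume that $R$ does not have exponential growth. Let $L$ be the usual Lie algebra of modes $a(m)$ of $R$, which is $\g^0$ in the notation of \cite{CLTW}. In this subsection $a(z)=\sum a(m)z^{-m-1}$. The group $\Gamma$ acts on $L$ by the automorphisms $a(m)\mapsto\chi(\alpha)^m(T_\alpha a)(m)$. Let $L_p$ be the span of the modes of $X_p$. Let $\U_+$ be the augmentation ideal of $\U(L)$, and let $I_s$ be the ideal generated by the products $L_pL_r$ with $|p-r|>s$.

\begin{lem}
There is an integer $s\ge1$ with $I_s\ne\U_+$.
\end{lem}
\begin{proof}
Choose a finite submodule $Z$ with $X\subset[Z,Z]$, and let $L_Z$ be the span of its modes. The formula
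\[(a_{(i)}b)(m)=\sum_j(-1)^j\binom ij[a(i-j),b(m+j)]\]
shows that $L_0\subset[\Omega,L_Z]$ for a finite-dimensional subspace $\Omega\subset L_Z$.

Suppose that $I_{2c}=\U_+$. Let $L'$ be the subalgebra generated by the $L_p$ with $|p|\le l$. For large $l$ it contains $L_Z$, and $\Omega$ lies in the ideal of $\U(L')$ generated by the $L_pL_r$ with $|p|,|r|\le l$ and $|p-r|>2c$. Put $s=l+2c$, and let $|\tau|>s$. Then $L'$ commutes with $L_\tau$, so it acts on $[L_\tau,L]$. By Proposition \ref{prp:triple}, the ideal just described acts as zero there. Hence $[L_0,[L_\tau,L]]=0$. By translation, $I_s$ annihilates the adjoint module, whereas $\U_+$ does not.
\end{proof}

Fix such an $s$. Let $\CB$ be the quotient of $\U_+/I_s$ by the ideal of all $\xi$ with $\U_+\xi\U_+=0$. Since $L$ is perfect, $\U_+^2=\U_+$. Therefore $\CB\ne0$, and $\CB\xi\CB=0$ implies $\xi=0$ in $\CB$. The action of $\Gamma$ and the antipode $*$ descend to $\CB$. We have
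\begin{equation}\label{sep}
L_p\CB\cap L_r\CB=0\qquad\text{if }|p-r|>2s,
\end{equation}
because each $L_\tau$ annihilates one of the two spaces from the left.

\begin{lem}
For $a\in X_p$ and $b\in X_r$, the $\CB$-valued series $a(z)b(w)$ is annihilated by a power of $z-w$.
\end{lem}
\begin{proof}
Choose $\tau$ at distance greater than $2s$ from $p$ and $r$. For $x\in X_\tau$ and $y\in R$, we have over $\CB$
\[[b(w),[a(z),[x(z_1),y(z_2)]]]=x(z_1)y(z_2)a(z)b(w)-b(w)a(z)y(z_2)x(z_1).\]
The left side is annihilated by powers of $w-z_2$ and of $z-z_2$, hence by a power of $z-w$. By \eqref{sep}, so is the first term on the right, which equals $[x(z_1),y(z_2)]a(z)b(w)$.

The elements $u\in R$ for which $u(z_1)a(z)b(w)$ is annihilated by a power of $z-w$ form a subalgebra. It contains $[X_\tau,R]$, so it is $R$ by \eqref{NN}. Only finitely many of the spaces $L_{p'}$ fail to annihilate $a(z)$, and each is spanned by the modes of finitely many elements. Hence $\CB\,(z-w)^na(z)b(w)=0$ for some $n$, and the lemma follows.
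\end{proof}

By Dong's lemma \cite[Lemma 2]{K}, these series generate an associative conformal algebra $A'\subset\CB[[z,z^{-1}]]$. It inherits the involution $*$. The group $\Gamma$ acts on it by $\sum\xi_mz^{-m-1}\mapsto\sum\chi(\alpha)^{-m}\alpha(\xi_m)z^{-m-1}$, and the action is local because
\begin{equation}\label{zero}
X_pX_r=0\qquad\text{if }|p-r|>s.
\end{equation}
The kernel of $R\to A'$ is a proper $\Gamma$-stable ideal, so it is zero. We regard $R$ as a subalgebra of the Lie conformal algebra $K'$ of skew elements of $A'$.

\begin{prp}\label{prp:KK}
One has $[K',K']=R$.
\end{prp}
\begin{proof}
Put $A_n=R+R^2+\dots+R^n\subset A'$. Then $[R,A_n]\subset A_n$, and the factors in a product of $n$ submodules of $R$ may be permuted modulo $A_{n-1}$. We first show that
\begin{equation}\label{cubic}
[R,A_3]\subset A_2 .
\end{equation}
Let $Y\subset R$ be a finite submodule. Choose $l$ such that $X_pY=YX_p=0$ for $|p|>l$. Choose $\tau$ with $|\tau|>l+s$, and put $N=[X_\tau,R]$. Then
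\[YN\subset YRX_\tau,\qquad NY\subset X_\tau RY,\qquad YNY=0.\]
By \eqref{NN}, $Y\subset N+[N,N]$. Therefore
\begin{align*}
Y^3\subset Y[N,N]Y&\subset[N,YNY]+[N,Y]NY+YN[N,Y]\\
&\subset[N,Y]YN+A_2\subset NY^2N+A_2\subset X_\tau A'X_\tau+A_2 .
\end{align*}
Each $X_p$ annihilates $Y$ on both sides or annihilates $X_\tau$ on both sides. In either case $[X_p,Y^3]\subset A_2$. Since $Y$ is arbitrary and the $X_p$ generate $R$, this proves \eqref{cubic}.

Next, let $J$ be the largest submodule of $R$ with $Y^3J\subset A_3$. By \eqref{cubic},
\[Y^3[R,J]\subset[R,Y^3J]+[R,Y^3]J\subset A_3,\]
so $J$ is an ideal. It contains $X_\tau$, so $J=R$. Hence $R^4\subset A_3$, and $A'=A_3$.

Since $R$ generates $A'$, the identity $[ab,x]=[a,bx]+[b,xa]$ gives $[A',A']=[R,A']\subset A_2$. For $a,b\in R$ we have $a_\lambda b-(a_\lambda b)^*=[a_\lambda b]$, so $K'\cap A_2=R$. Thus $[K',K']\subset R=[R,R]$.
\end{proof}

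If $J$ is a $*$-stable ideal of $A'$ with $J\cap R=0$, then $[J\cap K',R]=0$ by Proposition \ref{prp:KK}. The sum $J_0$ of all such ideals therefore satisfies $[J_0\cap K',R]=0$, and so $J_0\cap R=0$. It is $\Gamma$-stable. Put $A=A'/J_0$. Then $R=[K,K]$, and every nonzero $*$-stable ideal of $A$ meets $R$. If this ideal is $\Gamma$-stable, or if $R$ is simple, it contains $R$ and equals $A$. Finally, if $R$ is simple and $I$ is a nontrivial ideal of $A$, then $I\cap I^*=0$ and $I+I^*=A$. In that case $I$ is simple and $K\cong I$ as Lie conformal algebras. This proves Theorem \ref{main1} (I).

\subsection{Proof of Theorem \ref{main1} (II)}
Since $K$ is a $\Gamma$-stable direct summand of $A$, we have $\fk=\g(K,\Gamma)$. Let $\pi:\g(R,\Gamma)\to\fk$ be the natural map. From $[K,K]=R$ we get $[\fk,\fk]\subset\operatorname{Im}\pi$. In \eqref{modes}, fix $m+n$ and let $m$ vary. The term indexed by $(\alpha,i)$ depends on $m$ through $\alpha^m$ times a polynomial of degree $i$, and these functions are linearly independent. Hence $\g(R,\Gamma)$ is perfect, and $\operatorname{Im}\pi=[\fk,\fk]$. Since $[K,R]\subset R$, formula \eqref{modes} also defines an action of $\fk$ on $\g(R,\Gamma)$, in which $\pi(x)$ acts as $\operatorname{ad}x$. So $\ker\pi$ is central.

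\section{Proof of Theorem \ref{main2}}

Parts (I) and (II) are trivial for exponential growth, so let $A$ be as in Theorem \ref{main1}. The elements $a$ with $AaA=0$ form a proper ideal stable under $*$ and $\Gamma$, so they vanish. Here and below, a single element in a product stands for the submodule it generates.

The submodule $X$ generates $A$ as an ideal, and $R\subset R^2$ gives $A=AR^3A$. After enlarging $X^\circ$, we may therefore assume that
\begin{equation}\label{X3}
AX^3A=A.
\end{equation}
We enlarge $c$ and $s$ so that \eqref{comm}, \eqref{move} and \eqref{zero} still hold. By locality, $XR^{(n)}X_p$ is a finite submodule of $A$. Put
\[\rho(p,n)=\rk XR^{(n)}X_p .\]

\subsection{Some lemmas}
Let $\Lambda=(2s+1)\Z^d$, and let $\Lambda_+$ be the set of its points with positive first coordinate.

\begin{lem}\label{lem:sum}
One has $\sum_{p\in\Lambda_+}\rho(p,n)\le(2s+1)^d\gamma(n+2)$.
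\end{lem}
\begin{proof}
The sum of the submodules $X_rAX_{r'}$ with $r,r'\in\Lambda$ is direct. Indeed, multiplication by any $X_\tau$ on the left and $X_{\tau'}$ on the right kills all of them but at most one. So each term $a$ of a relation among them satisfies $AaA=0$.

Let $p\in\Lambda_+$ and $Y_p=[X,[X_p,R^{(n)}]]\subset R^{(n+2)}$. Since $XX_p=X_pX=0$, we have $Y_p\subset XAX_p\oplus X_pAX$, and its projection to the first summand is $XR^{(n)}X_p$. Thus $\rk Y_p\ge\rho(p,n)$, and the sum of the $T_rY_p$ with $r\in\Lambda$, $p\in\Lambda_+$ is direct. Consequently $R^{(n+2)}$ contains a free module of rank $\sum_p\rho(p,n)$ over the Noetherian domain $\C[\p]\rtimes\Lambda$. Over this domain $H$ is free of rank $(2s+1)^d$. Now apply Lemma \ref{lem:dim}.
\end{proof}

To bound $\rho$ from below we pass to an ordinary algebra. For $\mu\in\C$, let $a[\mu]$ be the class of $a$ in $A/(\p+\mu)A$. The rule $a[\lambda]\,b[\mu]=(a_\lambda b)[\lambda+\mu]$ makes $\wt A=\bigoplus_\mu A/(\p+\mu)A$ a $\C$-graded associative algebra. For a submodule $Y$, let $Y[\mu]$ be its image in degree $\mu$, and put $\wt Y=\bigoplus_\mu Y[\mu]$. Then $\wt{YZ}=\wt Y\wt Z$.

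Let $\kappa$ exceed the $\lambda$-degree of $a_\lambda b$ for all $a,b\in X^\circ$, and let $\nu_1,\dots,\nu_\kappa\in\C$ be distinct. By interpolation, $X_p^2$ is generated over $\C[\p]$ by the elements $a_{\nu_i}b$ with $a,b\in T_pX^\circ$, and also by the elements $a_{-\nu_i-\p}b$. Hence
\begin{equation}\label{interp}
\wt X_p^2\subset\sum_iX_p[\nu_i]\,\wt X_p,\qquad \wt X_p^2\subset\sum_i\wt X_p\,X_p[\nu_i].
\end{equation}

\begin{lem}\label{lem:free}
$A$ is a free $\C[\p]$-module. For each finite submodule $E$ there is $\lambda_0\in\C$ such that $\dim E[\lambda_0]=\rk E$ and no nonzero $\xi\in E[\lambda_0]$ satisfies $\xi\wt X_p=0$ for all $p$.
\end{lem}
\begin{proof}
Restricting $a_\lambda$ to the spaces $T_pX^\circ$ embeds $A$ in $\bigoplus_p\Hom(T_pX^\circ,A)[\lambda]$, with $\p$ acting as $-\lambda$. So $A$ is free. The images of a basis of $E$ are independent over $\C[\lambda]$, so for some $\lambda_0$ their values at $\lambda_0$ are independent over $\C$. If $a$ is a nonzero $\C$-linear combination of this basis, then $a_{\lambda_0}x\ne0$ for some $x$ in some $X_p$. Since $A$ is free, $(a_{\lambda_0}x)[\mu]\ne0$ for some $\mu$. Thus $a[\lambda_0]\wt X_p\neq0$.
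\end{proof}

\begin{lem}\label{lem:corner}
For each finite submodule $E\subset XAX^2$ there is $n_0$ such that
\[\rk E\le\kappa^2\,(\rk X)\,\rho(p,n)^2\qquad\text{whenever }|p|\ge n_0\text{ and }n\ge c|p|+n_0 .\]
\end{lem}
\begin{proof}
Take $\lambda_0$ as in Lemma \ref{lem:free}, and let $\xi\in E[\lambda_0]$. If $|\tau|>s$, then $\xi\wt X_\tau=0$, so $\xi yx=\xi[y,x]$ for $x\in\wt X_\tau$ and all $y$. Thus $\xi\wt R^{(m)}\wt X_\tau\subset\xi\wt R^{(m+1)}$. Suppose that $|p-r|\le1$ and $|r|>s+c$. Expanding the commutators in $X_r\subset U_r^c[X_p,X_p]$, we get
\begin{equation}\label{descend}
\xi\wt R^{(m+c)}\wt X_p^2=0\quad\Longrightarrow\quad\xi\wt R^{(m)}\wt X_r=0 .
\end{equation}

By \eqref{NN}, there is $m_0$ such that $X_\tau$ lies in the subalgebra generated by $[X_r,R^{(m_0)}]$ whenever $|\tau|\le s$ and $|r|=s+c+1$. For such $r$, the equality $\xi\wt R^{(m_0)}\wt X_r=0$ implies $\xi\wt X_\tau=0$ for all $\tau$, and hence $\xi=0$. Now let $|p|>s+c+1$ and $m=m_0+c|p|$. Applying \eqref{descend} along a shortest path from $p$ to the set $|r|=s+c+1$, we obtain
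\begin{equation}\label{faithful}
\xi\wt R^{(m)}\wt X_p^2=0\quad\Longrightarrow\quad\xi=0.
\end{equation}

Put $M=R^{(m)}X_p$, and suppose that $\xi M[i]=0$ for $i=1,\dots,\kappa$. For $y\in R^{(m)}[\nu]$ we then have $\xi yX_p[i-\nu]=0$ for all these $i$. By \eqref{interp}, $\xi y\wt X_p^2=0$. So $\xi=0$ by \eqref{faithful}.

Let $M_i\subset M[i]$ be the subspace annihilated from the left by $X[1],\dots,X[\kappa]$. Its codimension is at most $\kappa(\rk X)\rho(p,m)$, since $\dim X[j]\le\rk X$ and $\dim(XM)[i+j]\le\rho(p,m)$. Also $\xi M_i=0$, by $E\subset AX^2$ and \eqref{interp}. Left multiplication therefore gives an injection
\[E[\lambda_0]\longrightarrow\bigoplus_{i=1}^\kappa\Hom\big(M[i]/M_i,\ (EM)[\lambda_0+i]\big).\]

Choose $l$ such that $E$ lies in the sum of the products $XX_{\tau_1}\cdots X_{\tau_j}$ with $j\le l$ and all $|\tau_i|\le l$. If $|p|>l+s$, then $X_{\tau_i}R^{(k)}X_p\subset[X_{\tau_i},R^{(k)}]X_p\subset R^{(k+1)}X_p$ for every $k$. Hence $\rk EM\le\rho(p,m+l)$. Comparing dimensions in the injection proves the lemma.
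\end{proof}

\begin{lem}\label{lem:cur}
Let $B,B'$ be simple Lie or associative algebras of at most countable dimension. Every isomorphism $\phi:\Cur B\to\Cur B'$ maps $B$ onto $B'$.
\end{lem}
\begin{proof}
Setting $\p=\mu$ gives bijections $\phi(\mu):B\to B'$ with $\phi(\mu)a\cdot\phi(\nu)b=\phi(\mu+\nu)(ab)$. So $\phi(0)^{-1}\phi(\mu)$ lies in the centroid of $B$, which is $\C$ by Schur's lemma in countable dimension. This scalar is a polynomial in $\mu$ without zeros, so it is constant.
\end{proof}

Lemma \ref{lem:cur} also applies to anti-isomorphisms, by passing to the opposite algebra. It applies to the maps $T_\alpha$ as well, since they become isomorphisms after a rescaling of $\p$.

\subsection{Proof of Theorem \ref{main2} (I) and (II)}
Put $C=XAX^2$. By \eqref{X3}, $C^2=C$ and $ACA=A$, so $C\ne0$. Let $E\subset C$ be a finite submodule. For large $n$, at least $\delta n^d$ points $p\in\Lambda_+$ satisfy the conditions of Lemma \ref{lem:corner}, where $\delta>0$ does not depend on $E$. By Lemma \ref{lem:sum},
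\[\liminf\gamma(n)/n^d\ge\delta'\sqrt{\rk E}\]
with $\delta'>0$ independent of $E$. This proves (I). Under the hypothesis of (II), it shows that $C$ has finite rank. As $C$ is free, it is finite.

We use two known facts. A finite associative conformal algebra without nonzero nilpotent ideals is a direct sum of algebras $\Cur M_k(\C)$ \cite[Theorem 4.4]{K}. An idempotent, that is, an element with $e_\lambda e=e$, can be lifted modulo a nilpotent ideal (\cite{Z}; see also \cite{Ko2}).

Since $C^2=C\ne0$, these facts give a nonzero idempotent $e\in C$. The algebra $eAe\subset C$ is finite. The sum of the nilpotent ideals of $A$ is stable under $*$ and $\Gamma$ and does not contain $e$, so it is zero. The operator $e_{(0)}$ is the identity on $eA$, and the analogous statement holds on the right. So an ideal $J$ of $eAe$ satisfies $J=eJe$ and $(AJA)^n\subset AJ^nA$. Hence $eAe$ has no nonzero nilpotent ideals. Replacing $e$ by a diagonal matrix unit, we may assume that $eAe=\C[\p]e$.

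Put
\[W=\{w\in A\mid e_\lambda w=w\},\qquad V=\{v\in A\mid v_\lambda e=v\}.\]
The operator identity $e_\lambda e_\mu=e_{\lambda+\mu}$ gives $e_{(n)}=e_{(1)}^n$ on $eA$. So $e_{(1)}$ is locally nilpotent on $eA$, with kernel $W$, and $[e_{(1)},\p]=1$ there. It follows that $eA=\C[\p]\ot W$. The opposite algebra gives $Ae=\C[\p]\ot V$.

Let $v\in V$ and $w\in W$. Then $v_\lambda w=v_\lambda(e_\mu w)=v_{\lambda+\mu}w$, so $v_\lambda w$ is independent of $\lambda$. Write $w_\lambda v=f(\lambda,\p)e$. The relation $(w_\lambda v)_\mu e=w_\lambda v$ shows that $f$ is independent of $\p$. The relation $e_\mu(w_\lambda v)=w_{\lambda+\mu}v$ then shows that $f$ is a constant, which we call $\langle w,v\rangle$. If $\langle w,V\rangle=0$, then $wAw=0$, so $w$ generates a nilpotent ideal and $w=0$. By symmetry the pairing is nondegenerate.

Thus $B=V\ot W$, with $(v\ot w)(v'\ot w')=\langle w,v'\rangle\,v\ot w'$, is a simple algebra. The map $v\ot w\mapsto v_{(0)}w$ extends to a homomorphism of $\Cur B$ onto $AeA$, which is an isomorphism because $\Cur B$ is simple.

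The images of the simple ideal $AeA$ under $\Gamma$ and $*$ add up to $A$, and the sum of the distinct ones is direct. There are finitely many of them, since $X$ generates $A$ as an ideal. Hence $R=[K,K]$ is a finite direct sum of isomorphic ideals, permuted transitively by $\Gamma$, and it remains to identify one summand.

If $(AeA)^*\ne AeA$, the summand is $\Cur\fs$ with $\fs=[B,B]=\mathfrak{sl}(V,W)$. Otherwise $*$ restricts to an involution of $B$ by Lemma \ref{lem:cur}. Such an involution is the adjoint with respect to a nondegenerate symmetric or skew form on $V$ that identifies $W$ with $V$ \cite[Chapter IV]{J}. The summand is then $\Cur\fs$ with $\fs$ the derived algebra of $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The spaces $V,W$ have countable dimension, and this dimension is infinite by (I). So they admit dual, orthonormal or symplectic bases in the respective cases, and $\fs$ is $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$. This proves (II).

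\subsection{Proof of Theorem \ref{main2} (III)}
If the growth is linear, then $d=1$ by (I), and (II) applies. Let $q\in\Gamma$ be any element of infinite order that stabilizes $AeA$. By Lemma \ref{lem:cur}, $T_q$ restricts to an automorphism of $B$. Every automorphism of $B$ has the form $v\ot w\mapsto Tv\ot Tw$, where $T$ denotes invertible operators on $V$ and $W$ that preserve the pairing \cite[Chapter IV]{J}. In the orthogonal and symplectic cases the automorphism commutes with $*$. So $T$ is a similitude of $V$, and we rescale it to an isometry.

Since $\langle q\rangle$ has finite index in $\Gamma$, the algebra $B$ is generated by finitely many $T_q$-orbits. Therefore $V$ and $W$ are finitely generated over $\C[T^{\pm1}]$. Locality of the action on $A$ shows that $\sum_n\langle w,T^nv\rangle S^{-n}$ is a Laurent polynomial for all $w,v$. This is a nondegenerate sesquilinear pairing. Hence $V$ and $W$ are torsion-free, and so free, of the same rank $\ell$, and the matrix \eqref{pairing} has nonzero determinant. Thus $(\fs,T_q)$ is a standard pair.

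Conversely, take a standard pair. The Lie algebra $\fs$ is simple, and the action on $\Cur\fs$ is local. Let $B_n\subset V\ot W$ be the span of the $T^iv_a\ot T^jw_b$ with $|i-j|\le n$. It is a free $\C[T^{\pm1}]$-module of rank $\ell^2(2n+1)$, and $B_mB_n\subset B_{m+n+r}$ for a constant $r$ depending on $P$. So it remains to prove finite generation.

Choose $v,w$ with $\langle w,v\rangle=1$. If $|i-j|$ is large and $k=\lfloor(i+j)/2\rfloor$, then
\[T^iv_a\ot T^jw_b=[\,T^iv_a\ot T^kw,\ T^kv\ot T^jw_b\,],\]
and all three tensors are traceless. In the orthogonal and symplectic cases the same identity holds with each tensor $y$ replaced by $y-y^*$. By induction on $|i-j|$, the Lie algebra $\fs$ is generated by $\fs\cap B_n$ for some $n$. This is a finitely generated $\C[T^{\pm1}]$-module, and the proof of Theorem \ref{main2} is complete.

\section{Examples}

We now consider trigonometric Lie algebras, twisted affine and Virasoro algebras, and $\Gamma$-conformal algebras in turn.

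\subsection{Trigonometric Lie algebras}

\begin{proof}[Proof of Corollary \ref{main3}]
By Theorem \ref{main2}, $R=\Cur\fs$ and $(\fs,T_q)$ is a standard pair. This gives the assertion about $V_{\g^0}$. Let $B=V\ot W$, and consider the map
\[B\ot\C[t^{\pm1}]\to M_\ell(\C_q),\qquad (T^iv_a\ot T^jw_b)\ot t^m\mapsto E_{ab}S^it^mS^{-j}.\]
Since $tS=qSt$, it induces a linear isomorphism $\g(\Cur B,\langle q\rangle)\to M_\ell(\C_q)$. By \eqref{modes} and \eqref{pairing}, the product becomes $(a,b)\mapsto aPb$. If $P^\dagger=\pm P$, the involution $v\ot w\mapsto\pm w\ot v$ becomes $a\mapsto\pm a^\dagger$. After applying $a\mapsto aP$, the Lie algebra $\fk$ of Theorem \ref{main1} (II) for the group $\langle q\rangle$ is therefore a trigonometric Lie algebra $\ft$. So $\hat\ft=\g(R,\langle q\rangle)$ is a central extension of $[\ft,\ft]$. The finite group $G=\Gamma/\langle q\rangle$ acts on $\hat\ft$, and summation over $G$ identifies $\g(R,\Gamma)$ with $\hat\ft^{\,G}$.

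It remains to show that every proper ideal $I$ of $\g(R,\Gamma)$ is central. Write $\bar y$ for the class of $y\in\fs[t^{\pm1}]$, and let
\[J=\{y\in\fs[t^{\pm1}]\mid\overline{yt^m}\in I\text{ for all }m\}.\]
This is a $\Gamma$-stable $\C[t^{\pm1}]$-submodule. For $a\in\fs$ and $y\in J$, the ideal $I$ contains
\[[\overline{at^k},\overline{yt^{m-k}}]=\sum_\alpha\alpha^k\,\overline{[T_\alpha a,y]t^m}\]
for all $k,m$, so $[a,y]\in J$. Hence $J=\fs\ot\mathfrak a$ for an ideal $\mathfrak a$ of $\C[t^{\pm1}]$. This ideal is proper and stable under $t\mapsto qt$, so it is zero. If $\bar x\in I$, then $\sum_\alpha[\sigma_\alpha x,y]\in J=0$ for all $y$. Thus $\bar x$ is central.
\end{proof}

\begin{rem}
For $P=1$ the first family consists of the quantum $2$-torus Lie algebras. The bound in Theorem \ref{main2} (I) is attained for every $d$. Indeed, take the quantum $(d+1)$-torus Lie algebra of \cite[Section 4.2]{CLTW} with $q_{10},\dots,q_{d0}$ multiplicatively independent, and omit the central term. Its conformal algebra has derived algebra $\Cur\mathfrak{sl}_\infty$, whose growth is of order $n^d$.
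\end{rem}

\subsection{Twisted affine and Virasoro algebras}
For finite algebras, $\Gamma$-simplicity is enough, and $\Gamma$ may be any subgroup of $\C^\times$. The proof is a reduction to \cite{DK} by means of the Weisfeiler filtration; compare the treatment of smash products in \cite{BDK}.

\begin{prp}
Let $R$ be $\Gamma$-simple, and suppose that $R=\sum_\alpha T_\alpha X$ for a finite submodule $X$. Then $\g(R,\Gamma)$ is the Witt algebra or a possibly twisted loop algebra of a finite-dimensional simple Lie algebra.
\end{prp}
\begin{proof}
The centralizer $J_0$ of $X$ is a proper subalgebra containing almost all $T_\alpha X$. So $R=J_0+Y$ with $Y$ finite. Put $J_{k+1}=\{a\in J_k\mid[a,R]\subset J_k\}$. The Jacobi identity gives $[J_0,J_k]\subset J_k$. By induction, the centralizer of $X+Y$ lies in every $J_k$. Thus $\bigcap_kJ_k$ is a proper ideal containing almost all $T_\alpha X$. The quotient by it is finite and perfect, so it lies in an ideal $\mathfrak m$ with $R/\mathfrak m$ finite and simple.

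Each element of $R$ lies in $T_\alpha\mathfrak m$ for almost all $\alpha$, and $\bigcap_\alpha T_\alpha\mathfrak m=0$. So the stabilizer $\Gamma_1$ of $\mathfrak m$ is finite, and $R$ embeds in $\bigoplus_{\alpha\in\Gamma/\Gamma_1}R/T_\alpha\mathfrak m$. Bracketing an element with $T_\alpha\mathfrak m$ kills its component at $\alpha$ and does not kill any other nonzero component. So the image contains one summand, and hence all of them.

It follows that $\g(R,\Gamma)\cong\g(R/\mathfrak m,\Gamma_1)$, the fixed point algebra of the cyclic group $\Gamma_1$ in $\g(R/\mathfrak m,1)$. By \cite{DK}, $R/\mathfrak m$ is the Virasoro conformal algebra or $\Cur\mathfrak b$ with $\mathfrak b$ finite-dimensional and simple. In the first case we get the vector fields on $\C^\times$ invariant under $\Gamma_1$, which form a Witt algebra. In the second case Lemma \ref{lem:cur} gives a twisted loop algebra of $\mathfrak b$.
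\end{proof}

\subsection{$\Gamma$-conformal algebras}
Let $L$ be a Lie algebra with an automorphism $T$ such that, for all $a,b\in L$, one has $[T^na,b]=0$ for almost all $n$. Such pairs are the $\Z$-conformal algebras of \cite{GK}, also called multiplicative Lie conformal algebras \cite{DKVW}. Suppose that $L$ is generated by finitely many $T$-orbits, and measure its growth by ranks over $\C[T^{\pm1}]$.

\begin{prp}
Let $L$ be simple as a Lie algebra. Then $L$ has exponential growth, or it is the derived algebra of the skew elements of an associative algebra with involution. It has linear growth if and only if $(L,T^2)$ is a standard pair.
\end{prp}
\begin{proof}
Take $R=\Cur L$, $\epsilon=1$ and $\Gamma$ infinite cyclic, and suppose that the growth is not exponential. Let $A$ be as in Theorem \ref{main1}. The zeroth product makes $A/\p A$ an associative algebra with involution. The map $L\to A/\p A$ is nonzero because $\p A$ has trivial zeroth bracket, so it is injective. Its image is perfect and contains all commutators of skew elements. This proves the first assertion. The second follows from Section 3.3, since $T^2$ stabilizes $AeA$.
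\end{proof}

Both alternatives occur. Let $B$ be a finitely generated simple unital associative algebra. Let $L$ be the derived Lie algebra of the finitary $\Z\times\Z$ matrices over $B$, with $T$ the diagonal shift. Then $L$ is simple and finitely generated, and its growth is bounded by a constant times $n$ times the growth of $B$.

On the other hand, let $L$ be the Lie algebra of finite sums $\sum f_i\p_i$, where $\p_i=\p/\p x_i$ and the $f_i$ are polynomials in the variables $x_j$, $j\in\Z$. Let $T$ shift the indices. Then $L$ is simple, and it is generated by the translates of the vector fields in $x_0,x_1$ with coefficients of degree at most two. Since $[\p_0,[\p_k,[\p_{2k},x_0x_kx_{2k}\p_0]]]\ne0$ for all $k>0$, its growth is exponential by Proposition \ref{prp:triple}. By \eqref{zero}, the same commutators show that the conclusion of Theorem \ref{main1} (I) fails for $\Cur L$.

\begin{rem}
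If a $\Gamma$-simple $R$ has a minimal ideal $R_1$, then $R_1$ is simple and $R$ is the direct sum of its distinct translates. In this case $\g(R,\Gamma)\cong\g(R_1,\Gamma_1)$, where $\Gamma_1$ is the stabilizer of $R_1$, and one is reduced to the simple case. Two classes of finitely generated algebras are not covered by our results. The first consists of the algebras of infinite rank with $\Gamma$ finite, and contains the problem in \cite{K}. The second consists of the $\Gamma$-simple algebras that are not strongly $\Gamma$-simple and have no minimal ideal.
\end{rem}

\end{document}
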